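\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\E{{\mathbb E}}
\def\A{{\mathcal A}}
\def\B{{\mathcal B}}
\def\M{{\mathcal M}}
\def\cE{{\mathcal E}}
\def\ord{\operatorname{ord}}
\def\Ha{\mathrm{Ha}}

\begin{document}
\title[Kummer congruences at inert primes]{Kummer congruences at inert
primes for Romik's sequence and for Taylor coefficients of modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11F33; Secondary 11F37, 11F67, 11R23}
\keywords{Taylor coefficients, theta functions, Kummer congruences, inert
primes, $p$-adic $L$-functions, Heegner points}

\begin{abstract}
Krattenthaler and M\"uller proved that Romik's Taylor coefficients $d(n)$ of
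Jacobi's theta function are eventually periodic modulo $p^e$ if
$p\equiv1$~(mod~4), and eventually zero if $p\equiv3$~(mod~4). We show that
the vanishing conceals a periodicity, and that this is a general phenomenon.
For an odd prime~$p$ that is inert at a complex multiplication point, we prove
(1) that the Taylor coefficients of all Hecke eigenforms of level prime
to~$p$, of given weight and given eigenvalue at~$p$, are combinations of two
fixed sequences, with multipliers that are moments of bounded $p$-adic
measures, (2) that one sequence suffices if the eigenvalue is zero, and also
for theta series of weight~$1/2$, and (3) that, in weight~$2$, the same
formula at the index $-1$ gives the $p$-adic logarithm of a Heegner point.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:1}

Let $\theta_3(\tau)=\sum_{m\in\Z}e^{\pi im^2\tau}$. Romik~\cite{Romik}
showed that the numbers $d(n)$ in the expansion
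\begin{equation}\label{eq:Romik}
\theta_3\left(i\frac{1+z}{1-z}\right)
=\theta_3(i)(1-z)^{1/2}\sum_{n\ge0}\frac{d(n)}{(2n)!}\Phi^nz^{2n},
\qquad \Phi=\frac{\Gamma^8(1/4)}{128\pi^4},
\end{equation}
are integers. They begin with $1,1,-1,51,849,-26199$. Krattenthaler and
M\"uller~\cite{KrMu} proved that, modulo~$p^e$, this sequence is eventually
periodic if $p\equiv1$~(mod~4) and eventually zero if $p\equiv3$~(mod~4).

The second result seems to leave no room for periodicity. Consider, however,
the expansion of $\theta_4(\tau)=\sum_m(-1)^me^{\pi im^2\tau}$ that is
analogous to~\eqref{eq:Romik}, with prefactor $\theta_4(i)$. Discard the odd
powers of~$z$, and write $b(n)$ in place of $d(n)$. Then $2^nb(n)$ begins with
$1,-1,17,111,12513,146079$, and $b(n)/d(n)$ begins with
$$
1,\quad-\frac12,\quad-\frac{17}4,\quad\frac{37}{136},\quad
\frac{4171}{4528},\quad-\frac{16231}{93152}.
$$
These quotients are $1,3,1,3,1,3$ modulo~7, they are $1,4,7,1,4,7$ modulo~9,
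and they are $1,5,4,1,5,4$ modulo~11. The patterns persist, although $b(n)$
and $d(n)$ become divisible by ever higher powers of these primes.

\begin{theorem}\label{thm:Romik}
Let $p\equiv3$~{\em(mod~4)} be a prime, put $m=(p+1)/4$, and suppose that
$p\nmid d(n_0)$. Then, for all $n\ge0$ with $n\equiv n_0$~{\em(mod~$m$)}, the
quotient $b(n)/d(n)$ is $p$-integral, and
$$
\frac{b(n+mp^{e-1})}{d(n+mp^{e-1})}\equiv\frac{b(n)}{d(n)}\pmod{p^e}
\quad\text{for all }e\ge1.
$$
The same holds with $b$ and $d$ interchanged.
\end{theorem}

For instance, $71$ divides $d(5)$ but not $b(5)$. Hence $71$ divides
$d(18j+5)$ for every $j\ge0$. In the same way, $283$ divides $d(71j+4)$.

\medskip
Theorem~\ref{thm:Romik} is a special case of a result on all complex
multiplication (CM) points. Throughout, $\tau_0$ is a point of the upper
half-plane that lies in an imaginary quadratic field~$K$, and $p$ is an odd
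prime that is inert in~$K$ and does not divide the discriminant of~$\tau_0$.
We fix an embedding $\overline\Q\subset\C_p$. Let $\lambda$ be Legendre's
modular function, and put $\kappa=(\tau_0-\bar\tau_0)\lambda'(\tau_0)$. For a
modular form~$f$ of weight $k\in\frac12\Z$ with algebraic Fourier
coefficients, define $c_n(f)$ by
\begin{equation}\label{eq:Taylor}
f\left(\frac{\tau_0-\bar\tau_0z}{1-z}\right)
=\theta_3(\tau_0)^{2k}(1-z)^k\sum_{n\ge0}c_n(f)\frac{x^n}{n!},
\qquad x=\kappa z.
\end{equation}
These numbers are algebraic (cf.\ \cite[Section~6.3]{Zagier}). For
$\tau_0=i$ we have $\kappa^2=2\Phi$ and $d(n)=2^nc_{2n}(\theta_3)$.

Let $T$ be the group of elements of norm~$1$ in $\Z_{p^2}$. A {\it Kummer
sequence} is a sequence of the form
$$
L(n)=\int_Tt^n\,d\mu(t),\qquad n\in\Z,
$$
where $\mu$ is a measure with values in the integers of~$\C_p$. Since
$t^{p+1}\equiv1$~(mod~$p$) on~$T$, such a sequence satisfies
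\begin{equation}\label{eq:Kummer}
L\big(n+(p+1)p^{e-1}\big)\equiv L(n)\pmod{p^e},
\end{equation}
as well as the higher Kummer congruences.

For an integer $k\ge1$ and an algebraic integer~$a$, let $\M(k,a)$ be the
$\overline\Q$-span of the forms $f(\tau/M)$, where $f\in M_k(\Gamma_0(N),\psi)$
has algebraic coefficients, $p\nmid MN$, and
$$
T_pf=a_pf\quad\text{with}\quad a_p^2=a\,\psi(p).
$$
This is the $a$-eigenspace of $T_p^2\langle p\rangle^{-1}$ on the forms of
all levels prime to~$p$. It is therefore stable under $GL_2^+(\Z_{(p)})$. In
particular, the expansions of its elements at~$\tau_0$ include the expansions
of a given eigenform at all CM points in~$K$ of discriminant prime to~$p$.

Furthermore, let $\Theta$ be the $\overline\Q$-span of the series
$\sum_m\phi(m)e^{\pi im^2\tau/M^2}$, where $p\nmid M$ and
$\phi:\Z\to\overline\Q$ has a period prime to~$p$. We call a form {\it
integral\/} if its Fourier coefficients are integral in~$\C_p$.

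\begin{theorem}\label{thm:main}
{\em(1)} There are two sequences $\Omega_1,\Omega_2$ in~$\C_p$, depending
only on $\tau_0$, $p$, $k$ and~$a$, with the following property. For every
integral $f\in\M(k,a)$ there are Kummer sequences $L_{f,1}$ and $L_{f,2}$
such that
\begin{equation}\label{eq:main}
c_n(f)=\Omega_1(n)L_{f,1}(n)+\Omega_2(n)L_{f,2}(n)\quad\text{for all }n\ge0.
\end{equation}

{\em(2)} If $a=0$, then one may take $\Omega_2=0$. If moreover
$\M(k,0)\ne0$, then $\Omega_1(n)\ne0$ for all $n\ge0$.

{\em(3)} There is a sequence $\Omega$ of non-zero elements of~$\C_p$,
depending only on $\tau_0$ and~$p$, such that for every integral
$f\in\Theta$ there is a Kummer sequence $L_f$ with
$$
c_n(f)=\Omega(n)L_f(2n)\quad\text{for all }n\ge0.
$$
\end{theorem}

Kummer sequences are also defined for negative indices, and the index $-1$
has an arithmetic meaning. Let $q=e^{2\pi i\tau}$. For a cusp form~$f$ of
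weight~2, let $c_{-1}(f)$ be the $p$-adic logarithm, with respect to
$f\,dq/q$, of the point $[\tau_0]-[\infty]$ on the Jacobian of the modular
curve. If $f$ belongs to an elliptic curve over~$\Q$, this is the logarithm
of the Heegner point attached to~$\tau_0$.

\begin{theorem}\label{thm:Heegner}
Let $k=2$. The sequences constructed in the proof of
Theorem~{\em\ref{thm:main}(1),(2)} can be extended so that \eqref{eq:main}
holds for $n=-1$ and all integral cusp forms in $\M(2,a)$. In particular, let
$f$ and $g$ be cusp forms in $\M(2,0)$ with $c_{-1}(g)\ne0$. Then, in~$\C_p$,
\begin{equation}\label{eq:limit}
\lim_{m\to\infty}\frac{c_{(p+1)p^m-1}(f)}{c_{(p+1)p^m-1}(g)}
=\frac{c_{-1}(f)}{c_{-1}(g)}.
\end{equation}
\end{theorem}

The interest of the numbers $c_n(f)$ lies in their connection with
$L$-functions. After summation over ideal classes, their squares are
essentially central values of Hecke $L$-functions for theta
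series~\cite{RVZa}, and of Rankin--Selberg $L$-functions for
newforms~\cite{BDP}. At primes that split in~$K$, Katz~\cite{Katz2}
interpolated Taylor coefficients by bounded measures. This is the source of
the periodicities studied by Guerzhoy, Mertens and Rolen~\cite{GMR}, and of
the $p$-adic $L$-function and the Heegner point formula of Bertolini, Darmon
and Prasanna~\cite{BDP}. Theorems~\ref{thm:main} and~\ref{thm:Heegner} are
counterparts of these results at inert primes. The shape of \eqref{eq:main}
resembles the signed decompositions of Pollack~\cite{Pollack} and
Sprung~\cite{Sprung} in the cyclotomic theory.

At inert primes, divisibility results were obtained by Katz~\cite{Katz3} and
by Larson and Smith~\cite{LaSm}, among others. Several $p$-adic $L$-functions
have been constructed, by Schneider and Teitelbaum~\cite{ScTe},
Kriz~\cite{Kriz}, Andreatta and Iovita~\cite{AnIo}, and Fan and
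Wan~\cite{FaWa}. These are obtained as analytic or continuous functions, in
part under ramification conditions at~$p$. The closest earlier work is that
of Rubin~\cite{Rubin} and of Burungale, Kobayashi and Ota~\cite{BKO,BKO2};
see also~\cite{BKNO}. They use elliptic units and the structure of local
Iwasawa cohomology to construct bounded functions for self-dual Hecke
characters. We expect that a version of Theorem~\ref{thm:main}(3) for the
$L$-values, that is, for the squares, can also be extracted from their theory
and explicit reciprocity laws. We do not know of an earlier result of the type
\eqref{eq:main} for general eigenforms, or for the square roots.

\medskip
Our proof studies the rotation $z\mapsto\xi z$ of the $p$-adic residue disc
of~$\tau_0$. The functions on this disc form a module of infinite rank over
the algebra of measures on~$T$. We show that a Hecke equation at~$p$ cuts out
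a finitely generated submodule of rank at most two. The model for this
argument is the finiteness of $D^{\psi=1}$ in the theory of cyclotomic
$(\varphi,\Gamma)$-modules~\cite{ChCo}. No result of that theory, and no
Galois cohomology, is needed.

In Section~\ref{sec:2} we describe the disc and the rotation. In
Section~\ref{sec:3} we transport the usual operators on $q$-expansions to the
boundary of the disc. The central computation, which takes place in
characteristic~$p$, is the subject of Section~\ref{sec:4}. It leads to the
structure theorem of Section~\ref{sec:5}. Theorems~\ref{thm:Romik}
and~\ref{thm:main} are deduced in Section~\ref{sec:6}, and
Theorem~\ref{thm:Heegner} in Section~\ref{sec:7}. We close with some
questions.

\section{The residue disc of $\tau_0$ and its rotation}
\label{sec:2}

Let $R\subset\C_p$ be the ring of integers of a finite extension of the
completed maximal unramified extension of~$\Q_p$. Let $\varpi$ be a
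uniformiser, and $\F=\overline\F_p$ the residue field. We write
$\theta=\theta_3$ and
$$
\omega=\frac{d\lambda}{\lambda(1-\lambda)}=\frac{\theta^4}2\,\frac{dq}q,
\qquad H=\sum_{i=0}^{(p-1)/2}\binom{(p-1)/2}i^2\lambda^i,
\qquad h=2(p-1).
$$
By the theorems of Deuring and Igusa, the zeros of $H$ modulo~$p$ are simple,
and they are the supersingular values of~$\lambda$. The form $\Ha=\theta^hH$
lifts the Hasse invariant, and its $q$-expansion is congruent to~$1$
modulo~$p$.

We use the following standard facts on modular curves~\cite{KaMa}. Let $N$ be
a multiple of~4 that is prime to~$p$. The connected moduli scheme $Y(N)$
over~$R$ is finite \'etale over $R[\lambda,1/\lambda(1-\lambda)]$, and its
special fibre is irreducible. Let $\A$ be the union of the coordinate rings of
these schemes. It contains every modular function of level prime to~$p$ that
is holomorphic on the upper half-plane and has algebraic Fourier coefficients
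in~$R$. The group $GL_2^+(\Z_{(p)})$ acts on~$\A$ through isogenies of degree
prime to~$p$.

The point $\tau_0$ defines an $R$-point of every $Y(N)$, whose reduction is a
supersingular curve~$\bar E$. The completed local ring at the reduction is the
universal deformation ring of~$\bar E$. It is
$$
R[[u]],\qquad u=\lambda-\lambda(\tau_0).
$$

Let $\cE$ be the $\varpi$-adic completion of $R[[u]][1/u]$. We give it the
inverse limit of the $u$-adic topologies of the rings $\cE/\varpi^m$. Let
$\B$ be the $\varpi$-adic completion of the localisation $\A_{(\varpi)}$. It
is a dense subring of~$\cE$, and its elements also have $q$-expansions, with
exponents in~$\Z_{(p)}$. Since $\A/\varpi$ is a domain, an element of~$\B$ is
divisible by $\varpi^m$ in~$\B$ if and only if it is so in~$\cE$, and if and
only if its $q$-expansion is.

Treating $\theta$ as an indeterminate, we put
$$
D_k=\theta^{2k}\cE\quad\text{and}\quad D_k^+=\theta^{2k}R[[u]].
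$$
The elements of $\theta^{2k}\B$ are called {\it global}. An integral modular
form of weight~$k$ and level prime to~$p$, with coefficients in~$R$, is a
global element of~$D_k^+$.

Let $u(x)=x+\cdots$ and $\tilde\theta(x)=1+\cdots$ be the series in~$x$ that
\eqref{eq:Taylor} attaches to $u$ and~$\theta$. We extend $c_n$ to a
continuous $R$-linear map $D_k^+\to\C_p$ by
$$
\sum_{n\ge0}c_n(\theta^{2k}g)\frac{x^n}{n!}
=\tilde\theta(x)^{2k}g\big(u(x)\big).
$$

The group $T\cong\mu_{p+1}\times\Z_p$ is procyclic. By Hilbert's Theorem~90
and approximation, we can choose an endomorphism $\alpha\in K$ of the lattice
$\Z\tau_0+\Z$, prime to~$p$, such that $\xi=\bar\alpha/\alpha$ generates $T$
topologically. The matrix of~$\alpha$ lies in $GL_2^+(\Z_{(p)})$,
fixes~$\tau_0$, and acts by $x\mapsto\xi x$. We denote by $[\xi]$ the
resulting automorphisms of $\A$, $\B$, $R[[u]]$ and~$\cE$, and also their
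action on differentials. We have $[\xi]u=\xi u+\cdots$.

As $p$ is odd, there is a unique $\varepsilon\in1+uR[[u]]$ with
\begin{equation}\label{eq:eps}
[\xi]\omega=\xi\varepsilon^4\omega.
\end{equation}
We extend $[\xi]$ to $\cE[\theta^{\pm1}]$ by $[\xi]\theta=\varepsilon\theta$.
Since $\omega$ is a constant multiple of $\tilde\theta(x)^4dx$, we have
$\varepsilon(u(x))=\tilde\theta(\xi x)/\tilde\theta(x)$. Hence
$c_n([\xi]F)=\xi^nc_n(F)$ for $F\in D_k^+$.

The operator $X=[\xi]^{p+1}-1$ is nilpotent on each
$D_k^+/(\varpi^m,u^m)$. Therefore $D_k^+$ is a module over the algebra
$\Lambda=R[[T]]$ of measures on~$T$, and
\begin{equation}\label{eq:moment}
c_n(\mu F)=c_n(F)\int_Tt^n\,d\mu(t)\quad\text{for }\mu\in\Lambda.
\end{equation}
The algebra $\Lambda$ is a product of $p+1$ copies of $R[[X]]$. For a
$\Lambda$-module~$V$ and $r\in\Z/(p+1)\Z$, we write $V_r$ for the summand on
which $\mu_{p+1}$ acts through the $r$-th power.

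\begin{lemma}\label{lem:Hasse}
We have $[\xi]\Ha\equiv\xi\,\Ha$ {\em(mod~$\varpi$)}.
\end{lemma}

\begin{proof}
On each modular curve of level prime to~$p$ over~$\F$, the multiple
differential $H\omega^{(p-1)/2}$ has simple zeros at the supersingular points,
poles of order $(p-1)/2$ at the cusps, and no other zeros or poles. The same
is true of its image under~$[\xi]$, so the two are proportional. By
\eqref{eq:eps}, the same holds for $\Ha$ and $[\xi]\Ha$. Comparing leading
terms at $u=0$ gives the constant.
\end{proof}

By the Serre--Tate theorem, the fixed locus of $[\xi]^m$ is the locus on which
$\alpha^m$ lifts to the deformation of the formal group of~$\bar E$.
Keating~\cite{Keating} proved the following (see also~\cite{Gross}). If an
endomorphism lies in $\Z_p+p^n\Z_{p^2}$ but not in $\Z_p+p^{n+1}\Z_{p^2}$,
then the largest quotient of $\F[[u]]$ over which it lifts has length
$1+(p+1)(p^n-1)/(p-1)$. In our notation, this reads as follows.

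\begin{lemma}[{\sc Gross, Keating}]\label{lem:Keating}
For $n\ge1$, the reduction modulo~$\varpi$ of $[\xi]^{(p+1)p^{n-1}}u-u$ has
order $1+(p+1)(1+p+\dots+p^{n-1})$ in~$u$.
\end{lemma}

\begin{lemma}\label{lem:eigen}
If $k>0$, then $X$ has no eigenvector in~$D_k^+$.
\end{lemma}

\begin{proof}
Put $\gamma=1+X$ and $\eta=\xi^{p+1}$. By Lemma~\ref{lem:Keating}, $\gamma$
has $p+2$ fixed points in the disc $|u|<1$. At each of them $\alpha^{p+1}$
lifts. By the Kodaira--Spencer isomorphism, the multiplier $\eta_Q$
of~$\gamma$ at a fixed point~$Q$ is a ratio of the two eigenvalues of
$\alpha^{p+1}$ on de Rham cohomology. Thus $\eta_Q=\eta^{\pm1}$.

The sum $\sum_Q(\eta_Q-1)^{-1}$ is the coefficient of $u^{-1}$ in
$1/(\gamma u-u)\in\cE$, so it lies in~$R$. Since $(p+2)/(\eta-1)\notin R$,
there is a fixed point $Q$ with $\eta_Q=\eta^{-1}$.

If $\theta^{2k}g$ were an eigenvector of~$\gamma$, then by \eqref{eq:eps} so
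would be $g^4\omega^{2k}$. Its leading term at $u=0$ shows that the eigenvalue
is a positive power of~$\eta$. Its leading term at~$Q$ shows that the
eigenvalue is a negative power of~$\eta$. This is impossible, because $\eta$
is not a root of unity.
\end{proof}

\section{Operators on $q$-expansions and the Hecke equations}
\label{sec:3}

The operators of this section go back to Dwork~\cite{Dwork} and
Katz~\cite{Katz1}. We need to know that they are continuous on~$D_k$, and how
they commute with~$[\xi]$.

Let $\sigma$ be the automorphism of~$\B$ given, in level~$N$, by a matrix in
$SL_2(\Z)$ congruent to $\operatorname{diag}(p^{-1},p)$ modulo~$N$. On the
ordinary locus, consider the map
\begin{equation}\label{eq:Frob}
(E,\mathbf e)\longmapsto(E/C,\,p^{-1}\mathbf e),
\end{equation}
where $\mathbf e$ is the level structure and $C$ is the canonical subgroup of
order~$p^2$. It defines an $R$-algebra endomorphism $\varphi$ of~$\B$ that
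commutes with $[\xi]$ and~$\sigma$. Evaluation on the Tate curve gives
\begin{equation}\label{eq:phiq}
(\varphi g)(q)=(\sigma g)(q^{p^2}).
\end{equation}

\begin{lemma}\label{lem:phi}
The map $\varphi$ extends to a continuous endomorphism of~$\cE$, with
$\varphi u\equiv u^{p^2}$ {\em(mod~$\varpi$)}. There is a unit $w\in\B$ with
$q$-expansion $\theta(\tau)/\theta(p^2\tau)$, and
$w\equiv H^{(p+1)/2}$ {\em(mod~$\varpi$)}. If we put
$\varphi\theta=\theta/w$, then
$$
[\xi]\varphi=(-1)^{2k}\varphi[\xi]\quad\text{on }D_k.
$$
\end{lemma}

\begin{proof}
In characteristic~$p$, the subgroup $C$ is the kernel of the square of
Frobenius. So \eqref{eq:Frob} is defined on the whole special fibre, and it
sends $\lambda$ to $\lambda^{p^2}$. For supersingular~$E$ we have $C=E[p]$,
so \eqref{eq:Frob} fixes the supersingular points. Hence
$\varphi u\equiv u^{p^2}$, and the substitution $u\mapsto\varphi u$ is a
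continuous endomorphism of~$\cE$. It agrees with $\varphi$ on $R[\lambda]$,
and on~$\A$ modulo~$\varpi$. By \'etaleness, it agrees with $\varphi$
on~$\A$, and thus on~$\B$.

The quotient $p^2\omega/\varphi\omega$ has $q$-expansion
$\theta(\tau)^4/\theta(p^2\tau)^4$, so it is a unit of~$\B$. On the level of
$q$-expansions we have
$\theta(\tau)/\theta(p^2\tau)\equiv\theta^{1-p^2}\equiv H^{(p+1)/2}$.
Hensel's lemma now provides~$w$, and $\varphi\omega=p^2w^{-4}\omega$.

Finally, $[\xi]\varphi\theta=\rho\,\varphi[\xi]\theta$ with
$\rho=w\varepsilon/([\xi]w\cdot\varphi\varepsilon)$. The identity
$[\xi]\varphi\omega=\varphi[\xi]\omega$ says that $\rho^4=1$, so $\rho$ is
constant. Reducing modulo~$\varpi$ and setting $u=0$, we find
$\rho\equiv\xi^{-(p+1)/2}\equiv-1$. Therefore $\rho=-1$.
\end{proof}

Since $\varphi$ is divisible by $p^2$ on differentials, the equation
$(1-\varphi)\beta=dw/w$ has a unique solution in $\cE\omega$, namely
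$\beta=\sum_{j\ge0}\varphi^j(dw/w)$. This solution lies in $\B\omega$, and its
$q$-expansion is $d\theta/\theta$. We put $d\theta=\theta\beta$ and define a
continuous operator
$$
\vartheta:D_k\to D_{k+2},\qquad\vartheta F=\frac{dF}{2\theta^{-4}\omega}.
$$
It preserves global elements, and on these it is $q\,d/dq$.

By the proof of Lemma~\ref{lem:phi} we have
$[\xi]w=-w\varepsilon/\varphi\varepsilon$. Thus
$[\xi]\beta-d\varepsilon/\varepsilon$ solves the equation that
defines~$\beta$, and so it equals~$\beta$. This means that $[\xi]$ commutes
with~$d$. As $[\xi]$ multiplies $\theta^{-4}\omega$ by~$\xi$, we obtain
\begin{equation}\label{eq:theta}
\vartheta[\xi]=\xi\,[\xi]\vartheta.
\end{equation}

\begin{lemma}\label{lem:chi}
There are continuous $R$-linear operators $\chi$, $\Pi_1$, $\Pi_2$ on~$D_k$
that preserve global elements and act on their $q$-expansions by
$$
\chi\sum_\nu A(\nu)q^\nu=\sum_\nu\left(\frac\nu p\right)A(\nu)q^\nu,
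\qquad
\Pi_i\sum_\nu A(\nu)q^\nu=\sum_{p^i\mid\nu}A(\nu)q^\nu.
$$
They satisfy
$$
\chi[\xi]=-[\xi]\chi,\quad\Pi_i[\xi]=[\xi]\Pi_i,\quad\Pi_1=1-\chi^2,\quad
\chi\varphi=0,\quad\Pi_i\varphi=\varphi,
$$
and $\chi\equiv\Ha^{-1}\vartheta^{(p-1)/2}$ {\em(mod~$\varpi$)}.
\end{lemma}

\begin{proof}
The continuous operator $\chi^{(m)}=\Ha^{-p^m}\vartheta^{p^m(p-1)/2}$ has the
effect required of~$\chi$ on $q$-expansions modulo~$p^{m+1}$. Global elements
are dense, so $\chi^{(m+1)}\equiv\chi^{(m)}$ modulo~$p^{m+1}$ on all of~$D_k$.
Let $\chi$ be the limit. By Lemma~\ref{lem:Hasse} and \eqref{eq:theta},
$$
\chi^{(m)}[\xi]\equiv\xi^{p^m(p+1)/2}\,[\xi]\chi^{(m)}\pmod{\varpi^{m+1}},
$$
and the scalar tends to~$-1$.

Put $\Pi_1=1-\chi^2$. The operator $\vartheta\Pi_1$ maps global elements, and
hence all elements, into $pD_{k+2}$. So $\vartheta_1=p^{-1}\vartheta\Pi_1$ is
continuous and satisfies~\eqref{eq:theta}. The above construction, with
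$\vartheta_1$ in place of~$\vartheta$, gives an operator~$\chi_1$, and we put
$\Pi_2=\Pi_1-\chi_1^2$. The identities involving $\varphi$ hold on
$q$-expansions, and therefore everywhere by density.
\end{proof}

\begin{proposition}\label{prop:eqs}
For integral~$k$, put $s=(-1)^{k(p-1)/2}$. Let $F$ be an integral form with
coefficients in~$R$, and assume that $a\in R$. If $F\in\M(k,a)$, then
\begin{equation}\label{eq:A}
\Pi_2F+s\,\varphi\big((p^{k-1}-a)F+p^{k-1}\Pi_1F\big)+p^{2k-2}\varphi^2F=0.
\end{equation}
If $F\in\M(k,0)$, then
\begin{equation}\label{eq:B}
\Pi_1F+s\,p^{k-1}\varphi F=0.
\end{equation}
If $F\in\Theta$, then
\begin{equation}\label{eq:C}
F-\left(\tfrac2p\right)\chi F=\varphi F.
\end{equation}
\end{proposition}

\begin{proof}
The equations are linear, and we may enlarge~$R$. So it suffices to check them
on spanning sets. Let $\sigma$ act on $\theta^{2k}\B$ through~$\B$. It fixes
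$\lambda$ and commutes with~$\varphi$. Hence it fixes $w$ and~$\beta$, and it
commutes with all our operators.

Let $F=f(\tau/M)=\sum A(\nu)q^\nu$ be as in the definition of $\M(k,a)$. The
form $\theta^2$ has the non-trivial character modulo~4, so
$\sigma F=s\psi(p)F$. By \eqref{eq:phiq}, the operator $s\varphi$ acts on $F$,
$\Pi_1F$ and $\varphi F$ as $\psi(p)$ times the substitution
$q\mapsto q^{p^2}$. Put $B=\psi(p)p^{k-1}$, and let $A$ vanish
outside~$\Z_{(p)}$. For $\nu\in\Z_{(p)}$, the Hecke relation is
$a_pA(\nu)=A(p\nu)+BA(\nu/p)$. If $a_p=0$, this is~\eqref{eq:B}. In general,
applying it twice gives
$$
A(p^2\nu)+(B-a_p^2)A(\nu)+B\,\mathbf 1_{p\mid\nu}A(\nu)+B^2A(\nu/p^2)=0,
$$
which is~\eqref{eq:A}.

The space $\Theta$ is spanned by the series
$F=\sum_m\psi(m)e^{\pi iy^2m^2\tau}$, where $y\in\Z_{(p)}^\times$ and $\psi$
is an even Dirichlet character of modulus prime to~$p$. These are modular
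forms of level prime to~$p$ and character~$\psi$ (see
\cite[Section~2]{Shimura}), so $\sigma F=\psi(p)F$. Both sides of
\eqref{eq:C} are then equal to the part of the series with $p\mid m$.
\end{proof}

\section{The rotation modulo $p$}
\label{sec:4}

A bar denotes reduction modulo~$\varpi$. The element $\bar H$ is a uniformiser
of $\F((u))$. We pass to the tamely ramified extension
$$
\E=\F((v)),\qquad v^h=\bar H,
$$
and write $\E^p$ for the subfield of $p$-th powers. The substitution
$\theta\mapsto1/v$ gives identifications
$$
\bar D_k=v^{-2k}\F((v^h)),\qquad\bar D_k^+=v^{-2k}\F[[v^h]].
$$
We record what happens to the operators.

\smallskip
(a) By Lemma~\ref{lem:phi}, $\varphi$ becomes the $\F$-linear substitution
$v\mapsto v^{p^2}$. Since $p^2\equiv1$~(mod~$h$), we have
$\bar D_k\cap\E^{p^2}=\varphi\bar D_k$. So $\Pi_1$ and $\Pi_2$ are the
identity on this subspace.

\smallskip
(b) We have $\bar\beta=\frac12d\bar H/\bar H=-dv/v$. Hence $d$ becomes the
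usual differential of~$\E$, and $\vartheta$ and $\chi$ vanish on
$\bar D_k\cap\E^p$.

\smallskip
(c) Write $[\xi]^m\theta=\varepsilon_m\theta$, and choose $\rho\in\F$ with
$\rho^h=\bar\xi^m$. By Lemma~\ref{lem:Hasse}, the rule
$v\mapsto\rho v/\bar\varepsilon_m$ extends $[\xi]^m$ from $\F((u))$ to an
automorphism of~$\E$. Its restriction to $\bar D_k$ is $\rho^{-2k}[\xi]^m$. In
particular, $[\xi]$ preserves $\bar D_k\cap\E^p$ and $\bar D_k\cap\E^{p^2}$.

\smallskip
Let $\gamma$ be the automorphism of~$\E$ obtained in~(c) for $m=p(p+1)$ and
$\rho=1$. Put $Y=(\gamma-1)^{p-1}$. On $\bar D_k^+$ we have $Y=X^{p(p-1)}$.
For $y\in\E\setminus\E^p$, let $\ord'y$ be the least exponent prime to~$p$
that occurs in the series~$y$.

\begin{lemma}\label{lem:shift}
For $y\in\E\setminus\E^p$, we have $Yy\notin\E^p$ and
$$
\ord'(Yy)=\ord'y+hp^2(p+1).
$$
\end{lemma}

\begin{proof}
Let $\ord$ denote the order in~$v$. Since $p\nmid h$, Lemma~\ref{lem:Keating}
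with $n=2$ and $n=3$ gives $\ord(\gamma v-v)=1+\ell$ and
$\ord(\gamma^pv-v)=1+\ell'$, where
$$
\ell=h(p+1)^2,\qquad\ell'=h(p+1)(1+p+p^2).
$$
Note that
\begin{equation}\label{eq:ineq}
\ell'-\ell=hp^2(p+1)<p\ell.
\end{equation}

We compare $\Delta=\gamma-1$ with the derivation
$\delta=(\gamma v-v)\,d/dv$. Both raise orders by at least~$\ell$. By the
binomial theorem, their difference raises orders by at least~$2\ell$.
Consequently, $\Delta^j-\delta^j$ raises orders by at least $(j+1)\ell$.

In characteristic~$p$, the operator $\delta^p$ is again a continuous
derivation, so $\delta^p=c\,\delta$ for some $c\in\E$. We have
$\Delta^pv=\gamma^pv-v$, and $\ell'<(p+1)\ell$ by \eqref{eq:ineq}. Hence
$\ord(\delta^pv)=1+\ell'$, that is, $\ord c=\ell'-\ell$. Since $\delta$
commutes with~$\delta^p$, we have $\delta c=0$. It follows that
$\delta(\delta^{p-1}y-cy)=0$, or, equivalently,
$$
\delta^{p-1}y\equiv cy\pmod{\E^p}.
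$$

As $\gamma$ preserves $\E^p$, we may assume that $\ord y=\ord'y$. Then
$Yy-\delta^{p-1}y$ has order at least $\ord y+p\ell$, which exceeds
$\ord(cy)$ by~\eqref{eq:ineq}. The number $\ord(cy)=\ord y+hp^2(p+1)$ is
prime to~$p$, and the lemma follows.
\end{proof}

\begin{proposition}\label{prop:layers}
Put
$$
V=\bar D_k^+/(\bar D_k^+\cap\E^p),\qquad
V'=(\bar D_k^+\cap\E^p)/(\bar D_k^+\cap\E^{p^2}).
$$
For every $r\in\Z/(p+1)\Z$, both $V_r$ and $V'_r$ are free of rank one over
$\F[[X]]$.
\end{proposition}

\begin{proof}
The space $V$ has the topological basis $v^{hj-2k}$, where $j\ge0$ and
$p\nmid hj-2k$. We filter it by~$j$. The operator $[\xi]$ acts on the $j$-th
graded piece by~$\bar\xi^j$. By Lemma~\ref{lem:shift}, $Y$ maps the $j$-th
graded piece isomorphically onto the one with index $j+p^2(p+1)$. By
successive approximation, $V$ is free over $\F[[Y]]$ on the basis elements
with $j<p^2(p+1)$.

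By the Chinese remainder theorem, exactly $p(p-1)$ of these indices are
congruent to~$r$ modulo $p+1$. Counting the eigenvalues of $[\xi]$ on $V/YV$,
we see that $V_r$ is free of rank $p(p-1)$ over $\F[[Y]]$. Since
$Y=X^{p(p-1)}$, it is free of rank one over $\F[[X]]$.

The space $V'$ has the topological basis $v^{hj-2k}$, where $j\ge0$ and $p$
divides $hj-2k$ exactly once. We have $Y(y^p)=(Yy)^p$, so here $Y$ shifts $j$
by $p^3(p+1)$. Again there are exactly $p(p-1)$ admissible indices
$j<p^3(p+1)$ in each class modulo $p+1$, and we conclude as before.
\end{proof}

\section{The modules of solutions of the Hecke equations}
\label{sec:5}

Let $S$ be the set of all $F\in D_k^+$, global or not, that satisfy a fixed
one of the equations \eqref{eq:A}--\eqref{eq:C}. In the first two cases
$k\ge1$ is an integer, and in the third $k=1/2$.

By Lemmas~\ref{lem:phi} and~\ref{lem:chi}, $S$ is a closed $R$-submodule. In
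the first two cases it is stable under~$[\xi]$, so it is a $\Lambda$-module.
In the third case it is stable under~$[\xi]^2$, so it is a module over
$R[[T^2]]$, where $T^2$ is the subgroup of squares. Its summands $S_r$ are
then indexed by $r$ modulo $(p+1)/2$.

\begin{theorem}\label{thm:structure}
For Equation~\eqref{eq:A}, each $S_r$ is a finitely generated torsion-free
$R[[X]]$-module of rank at most two. For Equations~\eqref{eq:B}
and~\eqref{eq:C}, each $S_r$ is free of rank at most one.
\end{theorem}

\begin{proof}
Since $D_k$ has no $\varpi$-torsion, $\bar S=S/\varpi S$ embeds
in~$\bar D_k^+$. We shall use the following observation.
\begin{equation}\label{eq:const}
\text{If $F=A\varphi F+B\varphi^2F$ with $F\in\bar D_k$ and $A,B\in\F$, then
$F\in\F$.}
\end{equation}
Indeed, otherwise choose a non-zero exponent of $v$ in~$F$ with the least
$p$-adic valuation. By~(a), it does not occur on the right-hand side.

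The module $S_r$ is $\varpi$-adically complete and has no $\varpi$-torsion.
Therefore, if $\bar S_r$ is finitely generated over $\F[[X]]$, then $S_r$ is
finitely generated over $R[[X]]$. Localising at $(\varpi)$, we see that the
ranks agree. If $\bar S_r$ is free, then so is~$S_r$.

\medskip
{\sc Case 1: Equation \eqref{eq:A}.}
Let $F\in\bar S\cap\E^{p^2}$. By~(a) we have $\Pi_1F=\Pi_2F=F$, so $F$ is
constant by~\eqref{eq:const}. Thus, up to a kernel of dimension at most one,
$\bar S_r$ embeds in an extension of $V_r$ by~$V_r'$. By
Proposition~\ref{prop:layers}, $S_r$ is finitely generated of rank at most
two.

The torsion submodule of~$S_r$ has no $\varpi$-torsion, so it is finite and
free over~$R$. If it were non-zero, then $X$ would have an eigenvector after a
finite extension of~$R$. This is excluded by Lemma~\ref{lem:eigen}.

\medskip
{\sc Case 2: Equation \eqref{eq:B}.}
Let $F\in\bar S\cap\E^p$. By~(b) we have $\Pi_1F=F$, so
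$F=-sp^{k-1}\varphi F$. If $k\ge2$, this gives $F=0$. If $k=1$, then $F$ is
constant, and again $F=0$ because $h\nmid2$. Hence $\bar S_r$ embeds
in~$V_r$, and it is free of rank at most one.

\medskip
{\sc Case 3: Equation \eqref{eq:C}.}
Put $\epsilon=\left(\frac2p\right)$. Here $[\xi]$ anticommutes with both
$\chi$ and~$\varphi$. So elements $F\in\bar S$ and $G\in[\xi]\bar S$ satisfy
$$
F-\epsilon\chi F=\varphi F,\qquad G+\epsilon\chi G=-\varphi G.
$$
Applying $\chi$, we find that $\chi F$ and $\chi G$ lie in the eigenspaces
of~$\chi$ for the eigenvalues $\epsilon$ and $-\epsilon$, respectively.

Suppose that $F+G\in\E^p$. Then $\chi F+\chi G=0$ by~(b), and hence
$\chi F=\chi G=0$. By \eqref{eq:const}, $F$ and $G$ are constant, and so they
vanish, because $h\nmid1$. We have shown that $\bar S_r\oplus[\xi]\bar S_r$
embeds in $V_r\oplus V_{r+(p+1)/2}$, which is free of rank two. Therefore
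$\bar S_r$ is free of rank at most one.
\end{proof}

\section{Taylor coefficients modulo powers of inert primes}
\label{sec:6}

\begin{proof}[Proof of Theorem~{\em\ref{thm:main}}]
Take the smallest admissible ring~$R$ that contains~$a$, and let $S$ be the
module of solutions of~\eqref{eq:A}. The ring $R[[X]]$ is regular and local of
dimension two. Hence the double dual of $S_r$ is free, and it contains $S_r$
with a quotient of finite length. By Theorem~\ref{thm:structure}, it has a
basis of at most two elements, and these lie in $S_r[1/p]$. Summing over~$r$,
we obtain $F_1,F_2\in S[1/p]$ with
\begin{equation}\label{eq:gen}
S\subset\Lambda F_1+\Lambda F_2.
\end{equation}
We put $\Omega_i(n)=c_n(F_i)$.

If $R$ is replaced by a finite extension~$R'$, then $S$ is replaced by
$S\otimes_RR'$. So \eqref{eq:gen} remains true with the same $F_1$ and~$F_2$.
By Proposition~\ref{prop:eqs}, every integral $f\in\M(k,a)$ can therefore be
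written as $f=\mu_1F_1+\mu_2F_2$, with integral measures $\mu_1$ and~$\mu_2$.
Now \eqref{eq:moment} gives~\eqref{eq:main}.

For Parts~(2) and~(3) we use \eqref{eq:B} and \eqref{eq:C} instead. By
Theorem~\ref{thm:structure}, the module $S$ then has a single generator, which
lies in~$D_k^+$. In Part~(3) the measure is supported on~$T^2$. It is the
image of a measure on~$T$ under squaring, so its $n$-th moment has the form
$L_f(2n)$.

For the assertions on non-vanishing, it suffices to find, for each~$n$, a form
in the given space with $c_n\ne0$. Let $f=\sum A(\nu)q^\nu$ be a non-zero
element of the space. It has infinitely many non-zero coefficients. For
$y\in\Z_{(p)}$, the form $f(\tau+y)$ lies in the same space, and
$$
c_n\big(f(\tau+y)\big)=\sum_\nu A(\nu)P_n(\nu)e^{2\pi i\nu(\tau_0+y)},
$$
where $P_n$ is a complex polynomial of degree~$n$. This is a non-zero,
absolutely convergent Fourier series in~$y$. It cannot vanish on the dense
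set~$\Z_{(p)}$.
\end{proof}

\begin{proof}[Proof of Theorem~{\em\ref{thm:Romik}}]
Let $\tau_0=i$, so that $u=\lambda-\frac12$. Romik
\cite[Sections~2 and~3]{Romik} shows that
$$
x=u+6\frac{u^3}{3!}+256\frac{u^5}{5!}+\cdots
$$
is the exponential generating function of a sequence of integers. The same is
then true of the inverse series $u(x)$. Moreover,
$\tilde\theta(x)=\sum2^{-n}d(n)x^{2n}/(2n)!$. Exponential generating functions
of sequences in~$R$ form a ring, so $c_n(D_{1/2}^+)\subset R$. In particular,
the numbers $\Omega(n)$ constructed above are integral.

We have $d(n)=2^nc_{2n}(\theta_3)$. Since $\theta_4(i)=2^{-1/4}\theta_3(i)$,
we also have $b(n)=2^nc_{2n}(2^{1/4}\theta_4)$. Both forms are integral
elements of~$\Theta$. Hence there are Kummer sequences $L$ and $L'$ with
$$
d(n)=2^n\Omega(2n)L(4n),\qquad b(n)=2^n\Omega(2n)L'(4n).
$$
If $p\nmid d(n_0)$, then $L(4n_0)$ is a unit. By \eqref{eq:Kummer}, so is
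$L(4n)$ for every $n\equiv n_0$~(mod~$m$). Since $\Omega(2n)\ne0$, we get
$b(n)/d(n)=L'(4n)/L(4n)$, and the congruence follows from~\eqref{eq:Kummer}.
The argument is symmetric in $b$ and~$d$.
\end{proof}

\section{The index $n=-1$ and Heegner points}
\label{sec:7}

\begin{proof}[Proof of Theorem~{\em\ref{thm:Heegner}}]
We may assume that $\M(2,a)$ contains a non-zero cusp form. Then
$|a|\le4p$, and so $a\ne(p+1)^2$.

Let $\mathcal C$ be the correspondence given by \eqref{eq:Frob}, where $C$ now
runs through all $p^2+p$ cyclic subgroups of order~$p^2$. It equals
$T_p^2\langle p\rangle^{-1}-p-1$. Every such subgroup of the curve belonging
to~$\tau_0$ reduces to $\bar E[p]$. Hence the points $Q$ of
$\mathcal C(\tau_0)$ lie in the disc $|u|<1$, at every level. They are
permuted by the rotation, because $\mathcal C$ commutes with isogenies of
degree prime to~$p$. For $F=\theta^4g\in D_2^+$, we define by termwise
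integration
$$
I(F)=\frac1{a-(p+1)^2}\sum_Q\int_0^{u(Q)}2g\,\omega.
$$
This is a continuous linear form on~$D_2^+$. By \eqref{eq:eps} it satisfies
$I([\xi]F)=\xi^{-1}I(F)$. So \eqref{eq:moment} holds for $n=-1$, with $I$ in
place of~$c_n$. We put $\Omega_i(-1)=I(F_i)$.

It remains to show that $I(f)=c_{-1}(f)$ for a cusp form
$f=\theta^4g\in\M(2,a)$. Here $2g\,\omega=f\,dq/q$. Let $\log_f$ be the
corresponding logarithm on the Jacobian. Within a residue disc it is given by
termwise integration~\cite{Coleman}, and it vanishes on cuspidal divisors by
the Manin--Drinfeld theorem. Therefore
\begin{align*}
\sum_Q\int_0^{u(Q)}f\,\frac{dq}q
&=\log_f\Big(\mathcal C\big([\tau_0]-[\infty]\big)\Big)
-(p^2+p)\log_f\big([\tau_0]-[\infty]\big)\\
&=\big(a-(p+1)^2\big)\,c_{-1}(f),
\end{align*}
as required.

Finally, let $a=0$, and let $f$ and $g$ be as in the statement, scaled to be
integral. The assumption $c_{-1}(g)\ne0$ implies that $\Omega_1(-1)$ and
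$L_{g,1}(-1)$ are non-zero. For $n=(p+1)p^m-1$ with $m$ large, we then have
$c_n(f)/c_n(g)=L_{f,1}(n)/L_{g,1}(n)$. Formula \eqref{eq:limit} follows
from~\eqref{eq:Kummer}.
\end{proof}

\section{Some questions and speculations}
\label{sec:8}

(1) The sequences $\Omega$, $\Omega_1$ and $\Omega_2$ are Taylor coefficients
of generators of local modules. We have no closed formula for them. Nor have
we shown here that two sequences are necessary when $a\ne0$.

\medskip
(2) Call a prime $p\equiv3$~(mod~4) {\it regular} if it divides none of the
numbers $d(n)$ with $0\le n<(p+1)/4$. For such a prime,
Theorem~\ref{thm:Romik} applies to all residue classes. The primes $3$, $7$,
$11$, $19$ and $23$ are regular, while $71$ and $283$ are not. Are there
infinitely many primes of either kind?

\medskip
(3) In view of \cite{Rubin,BKO} and Theorem~\ref{thm:Heegner}, it is natural
to expect that the measures in Theorem~\ref{thm:main}, summed over ideal
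classes, are the analytic side of signed anticyclotomic main conjectures.
Our arguments say nothing about the Selmer groups on the other side.

\end{document}
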